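\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\e{\epsilon}
\def\bH{{\bf H}}
\def\bK{{\bf K}}
\def\bj{{\bf j}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Ergodicity in total variation of stochastic Cahn-Hilliard equations with logarithmic potentials driven by one or finitely many Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stochastic Cahn-Hilliard equation with the logarithmic free energy on a box of any dimension. The noise consists of finitely many Brownian motions, possibly only one, with trigonometric polynomials as spatial profiles. We prove that if the noise has no spatial symmetry, then the law of the solution converges to a unique invariant measure in total variation, exponentially fast and uniformly in the initial datum. There is no condition on the depth of the potential or on the strength of the noise. We also prove that the absence of symmetry is necessary and sufficient for the strong Feller property at the states which are separated from the pure phases.
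\end{abstract}

\section{Introduction}\label{sec-1}

The Cahn-Hilliard equation \cite{CH} models the separation of a binary mixture into two phases. Its unknown is a difference of concentrations and takes values in $[-1,1]$. It is the gradient flow in $H^{-1}$ of the free energy
\[
\mathcal E(u)=\int_D\Big(\frac12|\nabla u|^2+F(u)\Big)d\theta,\qquad
F(u)=(1+u)\log(1+u)+(1-u)\log(1-u)-\frac\lambda2u^2,
\]
where $\lambda>0$. For large $\lambda$ this flow has many unstable directions and many equilibria. Fluctuations are modeled by an additive noise; see \cite{DD} for polynomial free energies.

Let $D=\prod_{i=1}^d(0,L_i)$, $d\ge1$. We set $\beta(u)=\log\frac{1+u}{1-u}$ and $f(u)=F'(u)=\beta(u)-\lambda u$. The equation studied here is formally
\begin{equation}\label{sch}
\left\{
\begin{aligned}
&du=\Delta\big(-\Delta u+f(u)+\eta_+-\eta_-\big)dt+\sum_{j=1}^mg_j\,dW^j,\\
&u(0)=x,
\end{aligned}\right.
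\end{equation}
with Neumann boundary conditions for $u$ and for the chemical potential. The $W^j$ are independent real Brownian motions, and the reflection terms $\eta_\pm$ keep $u$ in $[-1,1]$. As in \cite{GM,GX}, the solution is defined as the limit of polynomial approximations. The factor $\frac12$ in the drift of those papers is removed by a time change.

For $d=1$ and the conservative space-time white noise, reflected Cahn-Hilliard equations were solved in \cite{DZ,DG}, where the explicit invariant measure plays a central role. Singular potentials with multiplicative noises are treated in \cite{DGS,SZ}. For degenerate additive noise and $d=1$, Gouden\`ege and Manca \cite{GM} proved the asymptotic strong Feller property and the uniqueness of the invariant measure, and Gouden\`ege and Xie \cite{GX} established an asymptotic log-Harnack inequality. Both results are essentially elliptic: all unstable modes are forced, so the number of Brownian motions grows with $\lambda$. Two questions remain. The first, raised in \cite{GM}, is how degenerate the noise can be. The second concerns the strong Feller property, which is regarded in \cite{GX} as out of reach for degenerate noise.

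These questions are not specific to \eqref{sch}. The hypoelliptic theory of Hairer and Mattingly \cite{HM06,HM11} allows few forced modes, but it requires a polynomial nonlinearity. Like the results for bounded degenerate noise \cite{KNS} and for localized noise \cite{LXZ}, it rests on asymptotic smoothing and does not give convergence in total variation. The strong Feller property is known for nonlinear equations in which all but finitely many modes are forced \cite{EH}. For linear equations it amounts to null controllability; see \cite{LX1} for the one-dimensional heat equation with one Brownian motion.

The first purpose of this paper is to prove that, in every dimension and for every $\lambda$,
\[
\sup_x\|P_t(x,\cdot)-\mu\|_{TV}\le Ce^{-\gamma t}
\]
as soon as the trigonometric polynomials $g_1,\dots,g_m$ have no common symmetry (Theorem \ref{thm-erg}). Here $P_t$ is the transition function for a fixed mass and $\mu$ is its invariant measure. In particular one Brownian motion is enough, and almost every profile of sufficiently large degree has this property. The second purpose is to prove that the absence of symmetry is equivalent to the strong Feller property at all continuous states with values in $(-1,1)$ (Theorem \ref{thm-sf}).

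The proof has three parts. First, away from the zeros of $g_1$, the derivatives of the logarithm generate a large family of constant vector fields up to exponentially small errors. This family separates the points of $D$ unless the noise has a symmetry, and this leads to a quantitative H\"ormander condition. Second, we deduce that the linearized equation can be contracted in a short time $\tau$ at a cost $\exp(C\tau^{-3/4})$. Third, since $3/4<1$, infinitely many such contractions can be performed in a finite time at a summable cost, so that two nearby solutions can be made to meet. The reflection enters only through monotonicity.

Several tools are borrowed. The generation of new constant directions is in the spirit of \cite{AS}, and stochastic Taylor expansions were used for H\"ormander's theorem in \cite{KS}. The regularized Malliavin matrix comes from \cite{HM06}; its relation to weak observability is studied in \cite{LX2}. The finite dimensional transformation of the noise follows \cite{KNS}, and the use of shrinking time intervals goes back to \cite{LR}.

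We now fix the notation. Let $\Gamma$ be the group generated by the reflections in the faces of $D$. Functions on $D$ are extended to $\Gamma$-invariant functions on $\R^d$, and $\Delta$ is the Neumann Laplacian. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of $L^2(D)$, and $|x|_1=|\nabla x|$. The space $\bH$ of $H^{-1}$ distributions with mean zero has the inner product $(x,y)_{-1}=\langle(-\Delta)^{-1}x,y\rangle$. The spectral projector of $-\Delta$ on $[0,N^2]$ is $\Pi_N$. We fix a mass $c\in(-1,1)$ and set
\[
\bK=\{x\in L^2(D):\ -1\le x\le1,\ x\text{ has mean }c\},
\]
which is compact for the distance $|x-y|_{-1}$. For $r>0$, $X_r$ is the space of $\Gamma$-invariant functions which are holomorphic in $\{\theta\in\mathbb C^d:|{\rm Im}\,\theta|<r\}$ and continuous on its closure, and $X_0=C(\bar D)$. The supremum norm of $X_r$ is $\|\cdot\|_r$. The space of continuous paths $w:[0,T]\to\R^m$ with $w(0)=0$ is $\mathcal C_T$, and $Bz=\sum_jz_jg_j$ for $z\in\R^m$. Finally $\|\mu-\nu\|_{TV}=\sup_A|\mu(A)-\nu(A)|$, and $C$ denotes a constant which may change from line to line.

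The paper is organized as follows. In Section \ref{sec-2} we construct the solution and state the main results. The quantitative H\"ormander condition is proved in Section \ref{sec-3} and the observability estimate in Section \ref{sec-4}. Section \ref{sec-5} contains the coupling and the proofs of the main results.

\section{Ergodicity and strong Feller property for the case of finite dimensional noise}\label{sec-2}

Throughout the paper we assume\medskip

{\bf (A1)}: $g_1,\dots,g_m$ are real finite linear combinations of non-constant Neumann eigenfunctions, and $g_1\neq0$.\medskip

Let $p_n(u)=2\sum_{i=0}^n\frac{u^{2i+1}}{2i+1}$. For $x\in\bK$ and $w\in\mathcal C_T$ we consider
\begin{equation}\label{approx}
du^n=\Delta\big(-\Delta u^n+p_n(u^n)-\lambda u^n\big)dt+B\,dw,\qquad u^n(0)=x .
\end{equation}
The theory of monotone operators, applied to $u^n-Bw$, gives a unique variational solution in $C([0,T];c+\bH)\cap L^2(0,T;H^1)\cap L^{2n+2}((0,T)\times D)$.

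\begin{thm}\label{thm-wp}
The sequence $u^n$ converges in $C([0,T];c+\bH)$ to a $\bK$-valued function $u(\cdot\,;x,w)$. The limit depends continuously on $(x,w)$, has the cocycle property, and $\rho=u(\cdot\,;y,w)-u(\cdot\,;x,w)$ satisfies
\begin{equation}\label{lip}
|\rho(t)|_{-1}^2+\int_0^t|\rho(s)|_1^2ds\le e^{\lambda^2t}|x-y|_{-1}^2 .
\end{equation}
If $w\in C^1$, then $u$ solves $\dot u+\partial\mathcal E(u)\ni B\dot w$ in $c+\bH$, where $\mathcal E=+\infty$ outside $\bK\cap H^1$.
\end{thm}

\begin{proof}
For $\rho$ of mean zero, $2\lambda|\rho|^2\le|\rho|_1^2+\lambda^2|\rho|_{-1}^2$. Since $p_n$ is increasing, this gives \eqref{lip} for $u^n$. It also shows that $\mathcal E$ and the energies $\mathcal E_n$ of \eqref{approx} become convex and lower semicontinuous after adding $\frac{\lambda^2}4|u-c|_{-1}^2$. As $\mathcal E_n$ increases to $\mathcal E$, the convergence holds in the sense of Mosco. Hence, for $w\in C^1$, the corresponding gradient flows converge uniformly on $[0,T]$; see Chapter 3 of \cite{At} and of \cite{Br}.

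To treat continuous paths we use an $L^1$ estimate of the type introduced in \cite{Ce}. Let $\delta=(1-|c|)/3$, let $w_0\in C^1$, and let $\mathcal U$ be the set of $w$ with $\sup_t\|B(w-w_0)(t)\|_0<\delta$. Such open sets cover $\mathcal C_T$. For $s\in\R$ and $|a|\le|c|+\delta$ we have $p_n(s)(s-a)\ge\delta|p_n(s)|-C$, uniformly in $n$. Therefore, for $w\in\mathcal U$, the function $z=u^n-c-B(w-w_0)$ satisfies
\[
\frac d{dt}|z|_{-1}^2+2\delta\|p_n(u^n)\|_{L^1}\le C(1+|z|_{-1}^2),
\]
and $\int_0^T\|p_n(u^n)\|_{L^1}dt\le C$. If $\tilde u^n$ corresponds to $\tilde w\in\mathcal U$, then $z=u^n-\tilde u^n-B(w-\tilde w)$ satisfies
\[
\frac d{dt}|z|_{-1}^2\le C|z|_{-1}^2+C\|w-\tilde w\|_\infty\big(1+\|p_n(u^n)\|_{L^1}+\|p_n(\tilde u^n)\|_{L^1}\big).
\]
Thus $\sup_t|u^n-\tilde u^n|_{-1}^2\le C\|w-\tilde w\|_\infty$ on $\mathcal U$, uniformly in $n$ and $x$. All the assertions follow from the density of $C^1$ paths and lower semicontinuity.
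\end{proof}

We write $u(t;x)=u(t;x,W)$ and $P_t\phi(x)=\E[\phi(u(t;x))]$. This is a Feller semigroup on $\bK$. For $d=1$ it is the limit semigroup of \cite{GM,GX}, restricted to $\bK$.

\begin{defn}
A \emph{symmetry} is a pair $(\iota,\varsigma)$, where $\iota\notin\Gamma$ is an isometry of $\R^d$ and $\varsigma\in\{1,-1\}$, such that $\varsigma c=c$ and $g_j\circ\iota=\varsigma g_j$ for all $j$. A state $x\in\bK$ is \emph{separated} if $x\in X_0$ and $\|x\|_0<1$.
\end{defn}

Our only non-degeneracy condition is\medskip

{\bf (A2)}: There is no symmetry.\medskip

The main results are the following.

\begin{thm}\label{thm-erg}
Let $d\ge1$, $\lambda>0$ and $c\in(-1,1)$, and suppose {\bf (A1)}-{\bf (A2)}. Then $(P_t)_{t\ge0}$ has a unique invariant probability measure $\mu$, and there are $C,\gamma>0$ such that
\[
\sup_{x\in\bK}\|P_t(x,\cdot)-\mu\|_{TV}\le Ce^{-\gamma t},\qquad t\ge0 .
\]
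\end{thm}

\begin{thm}\label{thm-sf}
Under {\bf (A1)}, the following are equivalent.\\
{\rm (i)} The assumption {\bf (A2)} holds.\\
{\rm (ii)} For every $t>0$ and every separated $x$, $\|P_t(y,\cdot)-P_t(x,\cdot)\|_{TV}\to0$ as $y\to x$ in $\bK$.\\
{\rm (iii)} For every $t>0$ and every bounded measurable $\phi$, the function $P_t\phi:\bK\to\R$ is continuous at every separated state.
\end{thm}

The proofs are completed in Section \ref{sec-5}. We first give two applications and some examples.

\begin{cor}
Suppose {\bf (A1)}-{\bf (A2)}.\\
{\rm (i)} For $1<p\le\infty$, $\|P_t\phi-\mu(\phi)\|_{L^p(\mu)}\le Ce^{-\gamma(1-1/p)t}\|\phi\|_{L^p(\mu)}$.\\
{\rm (ii)} For every $x\in\bK$ and every bounded measurable $\phi$, $T^{-1}\int_0^T\phi(u(t;x))dt\to\mu(\phi)$ a.s.
\end{cor}

\begin{proof}
The operator $P_t-\mu$ has norm at most $2$ on $L^1(\mu)$ and at most $Ce^{-\gamma t}$ on $L^\infty(\mu)$, so (i) follows by interpolation. If $q(x)$ is the probability of the convergence in (ii), then $q=P_tq\to\mu(q)$, and $\mu(q)=1$ by Birkhoff's theorem.
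\end{proof}

\begin{rem}
(i) Let $D=(0,1)$ and let $Z$ be the set of $k\geq1$ such that $\cos k\pi\theta$ occurs in some $g_j$. Modulo $\Gamma$, a symmetry is a translation by some $s\notin2\mathbb Z$ with $e^{ik\pi s}=\varsigma$ for all $k\in Z$. Hence {\bf (A2)} means that $\gcd Z=1$ and that, if $c=0$, $Z$ contains an even number. For $c\ne0$ the noise $\cos(\pi\theta)\,dW^1$ is enough.

(ii) In any dimension, {\bf (A2)} holds for $m=1$ and
\[
g_1=b_0\cos(2\pi\theta_1/L_1)+\sum_{i=1}^db_i\cos(\pi\theta_i/L_i)
\]
if $|b_0|,\dots,|b_d|$ are positive and distinct. Indeed, a comparison of the moduli of the Fourier coefficients shows that a symmetry is, modulo $\Gamma$, a translation by some $s$. Then $e^{i\pi s_k/L_k}=\varsigma=e^{2i\pi s_1/L_1}$ for all $k$, so $\varsigma=1$ and the translation belongs to $\Gamma$. The same argument applies to almost every $g_1\in\Pi_N\bH$ if $N\ge2\pi/\min_iL_i$.

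(iii) We do not prove the strong Feller property at states which are not separated. We also do not decide whether the invariant measure is unique when {\bf (A2)} fails.
\end{rem}

We close this section with the local theory. A solution is called \emph{classical} on $[0,T]$ if $u\in C([0,T];X_0)$, $\sup_t\|u(t)\|_0<1$ and
\begin{equation}\label{mild}
u(t)=e^{-t\Delta^2}x+\int_0^t\Delta e^{-(t-s)\Delta^2}f(u(s))ds+\int_0^te^{-(t-s)\Delta^2}B\,dw(s).
\end{equation}
The last term is defined by integration by parts and lies in a fixed finite dimensional space. Along a classical solution we set $L(t)\rho=\Delta(-\Delta\rho+f'(u(t))\rho)$.

\begin{lem}\label{lem-cl}
{\rm (i)} Let $r\ge0$, $x\in\bK\cap X_r$ and $\|x\|_r<1$. Then $u(\cdot\,;x,w)$ is classical and continuous in $X_r$ on a non-trivial time interval, and remains so as long as $\sup_{s<t}\|u(s)\|_r<1$. Moreover $\|u(t)\|_{r+t^{1/4}}<1$ for all small $t>0$.\\
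{\rm (ii)} Let $u=u(\cdot\,;x,w)$ be classical on $[0,T]$, $T\le1$, with $\sup_t\|u(t)\|_0\le b<1$. There is $C_b$ such that, if $\xi\in\bH\cap X_0$, $h\in\mathcal C_T$ and $\kappa=\|\xi\|_0+\|h\|_\infty\le1/C_b$, then $\tilde u=u(\cdot\,;x+\xi,w+h)$ is classical on $[0,T]$ and
\[
\sup_t\|\tilde u-u\|_0\le C_b\kappa,\qquad\sup_t\|\tilde u-u-\rho\|_0\le C_b\kappa^2,
\]
where $d\rho=L(t)\rho\,dt+B\,dh$ and $\rho(0)=\xi$.
\end{lem}

\begin{proof}
The operator $e^{-t\Delta^2}$ is the convolution with $t^{-d/4}k(t^{-1/4}\cdot)$, where $k$ is entire. The functions $k(\cdot+iy)$, $|y|\le1$, have integral one and are bounded in the Schwartz space. Hence
\[
\|e^{-t\Delta^2}x\|_{r+t^{1/4}}+t^{1/2}\|\Delta e^{-t\Delta^2}x\|_{r+t^{1/4}}\le C\|x\|_r,\qquad
\limsup_{t\to0}\|e^{-t\Delta^2}x\|_{r+t^{1/4}}\le\|x\|_r .
\]
Recall that $f$ is holomorphic in the unit disc and that $t^{1/4}\le s^{1/4}+(t-s)^{1/4}$. If $\|x\|_r<b<1$ and $T$ is small, the right hand side of \eqref{mild} is therefore a contraction on the set of $u\in C([0,T];X_r)$ with $\sup_t\|u(t)\|_{r+t^{1/4}}\le b$. The continuation statement follows from \eqref{mild}. Assertion (ii) follows from Taylor's formula and Gronwall's lemma with the kernel $(t-s)^{-1/2}$. Finally, $p_n\to\beta$ in $C^1$ on compact subsets of $(-1,1)$. The same Gronwall argument shows that $u^n$ converges uniformly to the solution of \eqref{mild}, which is thus $u(\cdot\,;x,w)$.
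\end{proof}

\section{A quantitative H\"ormander condition for the logarithmic potential}\label{sec-3}

In this section and the next one we assume {\bf (A2)}. We fix $r>0$ and $x_*\in\bK\cap X_r$ with $\|x_*\|_r<b<1$, and set
\[
G=\{x\in\bK\cap X_r:\ \|x-x_*\|_r<\varrho\},
\]
where $\varrho\le b-\|x_*\|_r$ will be chosen in Lemma \ref{lem-mom}. Constants may depend on these data. We write $g=g_1$.

A \emph{local function} on an open set $O\subset\R^d$ is a polynomial in the derivatives $\partial^\alpha u$, $|\alpha|\ge1$, whose coefficients are real analytic functions of $(\theta,u)\in O\times(-1,1)$. Its value on a function $u$ is denoted by $H[u]$, and $DH$ is its derivative in $u$. The Lie bracket of the vector fields $\Delta h$ and $\Delta H$ is $\Delta\{h,H\}$, where
\[
\ad_hH=\{h,H\}=DH(\Delta h)-Dh(\Delta H).
\]
The symmetry of second derivatives gives $\ad_{\{h,h'\}}=[\ad_h,\ad_{h'}]$. The drift and the noise of \eqref{sch} correspond to
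\[
h_0=-\Delta u+f(u),\qquad h_j=\Delta^{-1}g_j,\quad1\le j\le m .
\]
Let $\mathcal W_k$ be the set of linear combinations of products of at most $k$ of the operators $\ad_{h_0},\dots,\ad_{h_m}$, with coefficients whose absolute values sum to at most $e^k$. Note that $\mathcal W_k\mathcal W_l\subset\mathcal W_{k+l}$. The main result of this section is the following.

\begin{thm}\label{thm-hor}
If $\varrho$ is small enough, there is $C$ with the following property. Let $R\ge C$, $u\in G$, and let $\psi\in X_{r/4}$ be real valued on $\R^d$, with $\|\psi\|_{r/4}\le e^R$ and $\|\psi\|_0\ge e^{-R}$. Then $|\langle(\mathcal Th_1)[u],\psi\rangle|\ge1$ for some $\mathcal T\in\mathcal W_{CR^{11/5}}$.
\end{thm}

The proof is given after Lemma \ref{lem-mom}. We begin with a pointwise bound for long brackets.

\begin{lem}\label{lem-cauchy}
Let $u_0\in G$, $\theta_*\in\R^d$, $0<\rho\le r\wedge1$, and
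\[
U=\{(\theta,s)\in\mathbb C^d\times\mathbb C:\ |\theta-\theta_*|<\rho,\ |s-u_0(\theta)|<\rho\}.
\]
Let $H=H(\theta,u)$ be holomorphic and bounded by $M_0$ on $U$. Let $\varphi_1,\dots,\varphi_n$ be local functions built from a fixed finite set of monomials, and let the coefficients of $\varphi_i$ be holomorphic and bounded by $M_i$ on $U$. Then
\[
\big|(\ad_{\varphi_n}\cdots\ad_{\varphi_1}H)[u_0](\theta)\big|\le(Cn/\rho)^{Cn}M_0M_1\cdots M_n,\qquad|\theta-\theta_*|\le\rho/2,
\]
where $C$ depends only on the set of monomials.
\end{lem}

\begin{proof}
Call $(\theta,u)$ $s$-admissible if $|\theta-\theta_*|<\rho-s$, $u$ is holomorphic on the complex ball $B(\theta,s)$, and $|u-u_0|<\rho-s$ on this ball. For any of the successive brackets $H'$, let $N_s(H')$ be the supremum of $|H'[u](\theta)|$ over such pairs.

Let $(\theta,u)$ be $(s+\kappa)$-admissible. Cauchy's estimates give $|\Delta\varphi_i[u]|\le M:=C\kappa^{-C}M_i$ on $B(\theta,s)$. The pair $(\theta,u+z\Delta\varphi_i[u])$ is $s$-admissible for $|z|\le\kappa/M$, so that $|DH'(\Delta\varphi_i)|\le\kappa^{-1}MN_s(H')$ at $(\theta,u)$. Next, $|H'[u]|\le N_s(H')$ on $B(\theta,\kappa)$, and $D\varphi_i\circ\Delta$ is a differential operator of bounded order whose coefficients at $\theta$ are at most $C\kappa^{-C}M_i$. Hence
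\[
N_{s+\kappa}(\ad_{\varphi_i}H')\le C\kappa^{-C}M_iN_s(H').
\]
We iterate this with $\kappa=\rho/(2n+3)$, starting from $N_\kappa(H)\le M_0$.
\end{proof}

In particular there is $r_0>0$ such that
\begin{equation}\label{word}
\|(\mathcal Th_1)[u]\|_{r_0}\le(Ck)^{Ck},\qquad\mathcal T\in\mathcal W_k,\ u\in G,\ k\ge1 .
\end{equation}

Let us now use the form of the logarithm. We set
\[
y_\pm=\frac g{\pm1-u},\qquad[\Psi]=\Psi(y_+)-\Psi(y_-).
\]
Since $\beta^{(n)}(u)=(n-1)!\,\big((1-u)^{-n}-(-1-u)^{-n}\big)$, we have
\begin{equation}\label{log}
(n-1)!\,[y^n]=\beta^{(n)}(u)g^n=\ad_{h_1}^nh_0=-\ad_{h_1}^{n-1}\ad_{h_0}h_1,\qquad n\ge2 .
\end{equation}

From now on $O=\{\theta\in\R^d:g(\theta)\ne0\}$. Let $\mathfrak L$ be the set of local functions $h$ on $O$ with the following property. For every compact set $S\subset O\times(-1,1)$ there are a constant $C$ and local functions $h^{(k)}$ on $\R^d$, $k\geq1$, built from a fixed finite set of monomials, such that $\ad_{h^{(k)}}\in\mathcal W_{Ck}$ and the coefficients of $h^{(k)}-h$ are holomorphic and bounded by $Ce^{-k/C}$ on a fixed complex neighborhood of $S$. By Cauchy's estimates, $\mathfrak L$ is a Lie algebra. It contains $h_0,\dots,h_m$. Let
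\[
\mathcal V=\{\Delta\varphi:\ \varphi\in\mathfrak L\text{ does not depend on }u\},
\]
and let $\mathcal A$ be the unital algebra of functions on $O$ generated by the ratios $v/g$, $v\in\mathcal V$. Finally, let $\mathcal P$ be the smallest unital algebra which contains all the products $g_ig_j$ and is stable under $\Delta$. It consists of $\Gamma$-invariant trigonometric polynomials. Algebras stable under $\Delta$ are related to symmetries also in \cite{MR}, in a different setting.

\begin{lem}\label{lem-alg}
For every $q\in\mathcal P$ there are $a,a'\in\mathcal A$ such that $a'q=a$ on $O$ and $a'\ne0$ almost everywhere.
\end{lem}

\begin{proof}
Let $\Psi$ be real analytic on $\R\setminus\{0\}$. On a compact set $S\subset O\times(-1,1)$, the functions $y_\pm$ take values in two compact intervals which avoid $0$. By the Bernstein-Walsh theorem, $\Psi(y)/y^2$ is approximated by real polynomials of degree $k$, with error $Ce^{-k/C}$, on a complex neighborhood of these intervals. The polynomials are bounded on an interval, so their coefficients are at most $C^k$. By \eqref{log}, $[\Psi]\in\mathfrak L$.

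If $v=\Delta\varphi\in\mathcal V$ and $a$ depends only on $\theta$, then $\partial_uy_\pm=y_\pm^2/g$ gives
\begin{equation}\label{shift}
\ad_\varphi\big(a[\Psi]\big)=a\,\frac vg\,[y^2\Psi'] .
\end{equation}
Every analytic function on $\R\setminus\{0\}$ is of the form $y^2\Psi'$. By induction, $a[\Psi]\in\mathfrak L$ for all $a\in\mathcal A$ and all $\Psi$. Now the two functions
\[
[1/y]=2/g,\qquad[\sgn y]=2\sgn g
\]
do not depend on $u$. Therefore $\mathcal A$ is stable under $\mathcal D_1a=g^{-1}\Delta(a/g)$ and $\mathcal D_2a=|g|^{-1}\Delta a$. By computing $\mathcal D_i(aa')-a\mathcal D_ia'-a'\mathcal D_ia+aa'\mathcal D_i1$, we obtain
\begin{equation}\label{carre}
g^{-2}\,\nabla a\cdot\nabla a'\in\mathcal A,\qquad|g|^{-1}\,\nabla a\cdot\nabla a'\in\mathcal A,\qquad a,a'\in\mathcal A .
\end{equation}

Let $a_0=\mathcal D_11=(2|\nabla g|^2-g\Delta g)/g^4$. We claim that $\nabla a_0\ne0$ a.e. Otherwise, by analyticity, $2|\nabla g|^2-g\Delta g=\kappa g^4$ for a constant $\kappa$. A comparison of the largest frequencies gives $\kappa=0$, and integration over $D$ then gives $g=0$, which is excluded.

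Let $\mathcal Q$ be the algebra of quotients $a/a'$ with $a,a'\in\mathcal A$ and $a'\neq0$ a.e. By \eqref{carre} with $a=a'=a_0$, it contains $|g|$. Hence it contains $\Delta a$ and $\nabla a\cdot\nabla a'$ for $a,a'\in\mathcal A$, and by the quotient rule it is stable under $\Delta$. Since $g_j\in\mathcal V$, it contains $g_ig_j=|g|^2(g_i/g)(g_j/g)$. Thus $\mathcal P\subset\mathcal Q$.
\end{proof}

The next lemma is the only place where {\bf (A2)} is used. For $v=(v_1,\dots,v_p)\in\mathcal V^p$ and $u\in G$ we write $Y_\pm^u=v/(\pm1-u)$.

\begin{lem}\label{lem-sep}
There are $v\in\mathcal V^p$ with $v_1=g$ and a point $\theta_0\in D\cap O$ such that the map $v/g$ has rank $d$ at $\theta_0$, and the only pair $(\theta,\varsigma)\in(\bar D\cap O)\times\{+,-\}$ with $Y^{x_*}_\varsigma(\theta)=Y^{x_*}_+(\theta_0)$ is $(\theta_0,+)$.
\end{lem}

\begin{proof}
Note that $2\nabla q\cdot\nabla q'=\Delta(qq')-q\Delta q'-q'\Delta q\in\mathcal P$ for $q,q'\in\mathcal P$.

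\noindent{\it Step 1: $\mathcal P$ contains $d$ independent functions.} Let $l$ be the largest number of elements $q_1,\dots,q_l$ of $\mathcal P$ whose gradients are independent on some ball $U$. Let $\hat{\mathcal P}$ be the algebra of complex trigonometric polynomials whose gradient lies in the complex span of the $\nabla q_i$ at each point of $U$. These are the trigonometric polynomials which are, locally in $U$, functions of $q_1,\dots,q_l$. We have $\mathcal P\subset\hat{\mathcal P}$. By the chain rule $\hat{\mathcal P}$ is stable under $\Delta$, and hence under the spectral projectors of $\Delta$.

Let $\phi\in\hat{\mathcal P}$ be non-constant, and let $\phi_j=c_je^{ik_j\cdot\theta}$, $1\le j\le s$, be its terms with the largest $|k_j|$. By the strict convexity of Euclidean balls, the top spectral component of $\phi^n$ is $\sum_j\phi_j^n$. Thus $\sum_j\phi_j(\theta)^nk_j$ lies in the span of the $\nabla q_i(\theta)$ for all $n\ge1$ and $\theta\in U$. The numbers $\phi_j(\theta)$ are non-zero, and distinct for a dense set of $\theta$. By Vandermonde's determinant each $k_j$ lies in this span, so $\phi_j\in\hat{\mathcal P}$. We subtract these terms and repeat. It follows that all the frequencies of $\phi$ lie in the span. If $l<d$, the functions $g_j^2$, and hence the $g_j$, are therefore invariant under a line of translations. This contradicts {\bf (A2)}.

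\noindent{\it Step 2: Separation.} Let $q=(q_1,\dots,q_d)$. By Sard's theorem $q$ has a regular value in $q(U)$. Its preimages in $\bar D$ are finitely many, and they lie in $D$ because the normal derivative of $q$ vanishes on $\partial D$. Hence there are a ball $U'\subset D$ on which $q$ has rank $d$, and analytic maps $\iota_0={\rm id},\iota_1,\dots,\iota_s:U'\to D$ with disjoint images, such that
\[
\{\theta'\in\bar D:\ q(\theta')=q(\theta)\}=\{\iota_0(\theta),\dots,\iota_s(\theta)\},\qquad\theta\in U' .
\]
For $i\ge1$ there are two cases.

(a) There is $\phi_i\in\mathcal P$ with $\phi_i\circ\iota_i\not\equiv\phi_i$. Then $\phi_i\circ\iota_i\ne\phi_i$ a.e.\ in $U'$.

(b) The map $\iota_i$ preserves every element of $\mathcal P$. Then it preserves $q$ and the matrix $(\nabla q_j\cdot\nabla q_k)$, so its differential is orthogonal. Thus $\iota_i$ extends to an isometry of $\R^d$, which is not in $\Gamma$ since it maps a point of $D$ to another one. It preserves all the $g_jg_k$, so by analyticity $g_j\circ\iota_i=\varsigma g_j$ with a common sign $\varsigma$. By {\bf (A2)}, $\varsigma=-1$ and $c\ne0$. The analytic function $x_*\circ\iota_i+x_*$ has mean value $2c$ over $\R^d$, so it is non-zero a.e.

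We apply Lemma \ref{lem-alg} to the $q_j$ and the $\phi_i$. Let $v$ consist of $g$ and of all the elements of $\mathcal V$ which occur in the resulting functions $a,a'$. Choose $\theta_0\in U'\cap O$ outside the null sets in (a) and (b), and such that all the $a'$ are non-zero at $\theta_0$. Near $\theta_0$, $q$ is a smooth function of $v/g$, so $v/g$ has rank $d$.

Suppose $Y^{x_*}_\varsigma(\theta)=Y^{x_*}_+(\theta_0)$. Then $v/g$, and hence $q$ and the $\phi_i$, take the same values at $\theta$ and $\theta_0$. So $\theta=\iota_i(\theta_0)$, where $i=0$ or $i$ is in case (b). In case (b) we have $g(\theta)=-g(\theta_0)$, and the first coordinate gives $\varsigma=-$ and $x_*(\theta)=-x_*(\theta_0)$, which is excluded. If $i=0$, the sign of the first coordinate gives $\varsigma=+$.
\end{proof}

We fix such $v$ and $\theta_0$. Let $z_0=Y_+^{x_*}(\theta_0)\in\R^p$, and let $4\ell>0$ be the modulus of its first coordinate. Set
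\[
D'=\{\theta\in\bar D:\ |g(\theta)|\ge(1-b)\ell\},\qquad\Lambda=\|g\|_0/(1-b).
\]
Then $\theta_0$ is an interior point of $D'$. For $u\in G$ we have $|y_\pm|\le\Lambda$ on $\bar D$ and $|y_\pm|\le\ell$ on $\bar D\setminus D'$.

\begin{lem}\label{lem-mom}
If $\varrho$ is small enough, there is $C$ with the following property. Let $R,u,\psi$ be as in Theorem \ref{thm-hor}. Let $\chi$ be continuous on $[-\Lambda,\Lambda]$, with $0\le\chi(y)\le y^2$, and $\chi(y)\ge y^2/2$ for $|y|\ge3\ell$. Then there is a multi-index $\alpha$ with $|\alpha|\le CR$ such that
\[
\Big|\int_{D'}\psi\,\big\{\chi(y_+)(Y_+^u)^\alpha-\chi(y_-)(Y_-^u)^\alpha\big\}d\theta\Big|\ge e^{-CR}.
\]
\end{lem}

\begin{proof}
These integrals are the moments of the signed measure $\nu$ on $\R^p$ defined by
\[
\nu(\Phi)=\int_{D'}\psi\,\big\{\chi(y_+)\Phi(Y^u_+)-\chi(y_-)\Phi(Y^u_-)\big\}d\theta .
\]
It is supported in a fixed ball and has total variation at most $Ce^R$.

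Some $d$ of the ratios $v_i/v_1$ are analytic coordinates near $\theta_0$. By Lemma \ref{lem-sep} and the compactness of $D'$, we can therefore choose $a\in(0,\ell)$, $\varrho>0$, a ball $\omega\subset D'$ and a holomorphic map $\Xi$ from the complex ball $B(z_0,3a)$ to $\{|{\rm Im}\,\theta|<r/4\}$ such that, for all $u\in G$:
\begin{itemize}
\item $Y_+^u(\omega)\subset B(z_0,a)$;
\item if $\theta\in D'$ and $Y^u_\varsigma(\theta)\in B(z_0,3a)$, then $\varsigma=+$ and $\Xi(Y_+^u(\theta))=\theta$.
\end{itemize}
For $n>p$ there is a smooth function $0\le\zeta_n\le1$ on $\R^p$, equal to one on $B(z_0,a)$ and supported in $B(z_0,2a)$, with $|\partial^\alpha\zeta_n|\le(Cn)^{|\alpha|}$ for $|\alpha|\le n$; see Section 1.4 of \cite{Ho}. Let $\Phi=\zeta_n\cdot\psi\circ\Xi$. The propagation of smallness for analytic functions \cite{Ve,AE} states that $\|\psi\|_0\le C\|\psi\|_{L^2(\omega)}^\vartheta\|\psi\|_{r/4}^{1-\vartheta}$ for some $\vartheta\in(0,1)$. Hence
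\[
\nu(\Phi)\ge\ell^2\int_\omega\psi^2d\theta\ge e^{-C_1R}.
\]

By Cauchy's estimates, $|\partial^\alpha\Phi|\le e^R(Cn)^{|\alpha|}$ for $|\alpha|\le n$. So the Fourier transform satisfies $|\hat\Phi(\xi)|\le Ce^R\min\{1,(C_2n/|\xi|)^n\}$, and
\[
\int|\hat\Phi|\,d\xi\le Ce^Rn^p,\qquad\int_{|\xi|>3C_2n}|\hat\Phi|\,d\xi\le Ce^{R-n}.
\]
Choose an integer $C_3$ so large that, for $|\xi|\le3C_2n$, the Taylor polynomial of $e^{i\xi\cdot z}$ of degree $C_3n$ has error at most $e^{-2n}$ on the support of $\nu$. If $M$ is the largest modulus of a moment of order at most $C_3n$, then $|\nu(e^{i\xi\cdot z})|\le Me^{Cn}+Ce^{R-2n}$ for these $\xi$. Fourier inversion gives
\[
e^{-C_1R}\le Me^{R+Cn}+Ce^{2R-n}.
\]
It remains to take $n=\lceil(C_1+3)R\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hor}]
We approximate the moment of Lemma \ref{lem-mom} by a bracket. Let $k=\lceil R^{11/10}\rceil$, $l=k^2$, and
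\[
\chi(y)=y^2\chi_0(y),\qquad\chi_0(y)=\sum_{j\ge4\ell^2l/\Lambda^2}\binom lj t^j(1-t)^{l-j},\qquad t=y^2/\Lambda^2 .
\]
For real $y\in[-\Lambda,\Lambda]$, $\chi_0(y)$ is a binomial tail probability with threshold at $|y|=2\ell$. So $\chi$ satisfies the assumptions of Lemma \ref{lem-mom} for large $R$. If $y$ is complex and within $C/l$ of $[-\Lambda,\Lambda]$, then $|t|+|1-t|\le1+C/l$ and $|\chi_0(y)|\le C$. If $y$ is within $C/l$ of $[-\ell,\ell]$, Hoeffding's inequality gives $|\chi_0(y)|\le Ce^{-l/C}$.

Let $\alpha$ be given by Lemma \ref{lem-mom} and let $n=|\alpha|\le CR$. Put $\Theta=\chi$ if $n=0$, and otherwise
\[
\Theta(y)=\frac1{(n-1)!}\int_0^1\chi(sy)(1-s)^{n-1}\frac{ds}s .
\]
One checks on monomials that $(y^2\partial_y)^n\Theta=y^n\chi$. The polynomial $\Theta$ satisfies the same complex bounds as $\chi_0$. It is divisible by $y^2$, has degree at most $2l+2$, and its coefficients are at most $C^l$. By \eqref{log}, $[\Theta]\in\mathcal W_{Cl}h_1$.

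Write $v^\alpha=v_{i_1}\cdots v_{i_n}$ and $v_i=\Delta\varphi_i$. Let $\varphi_i^{(k)}$ be the approximations of $\varphi_i\in\mathfrak L$ near $D'\times[-b,b]$, and set
\[
H=\ad_{\varphi^{(k)}_{i_1}}\cdots\ad_{\varphi^{(k)}_{i_n}}[\Theta]\in\mathcal W_{Cl}h_1 .
\]
By \eqref{shift}, the same expression with $\varphi_i$ in place of $\varphi_i^{(k)}$ equals
\[
H_*=(v/g)^\alpha[y^n\chi]=\chi(y_+)(Y_+^u)^\alpha-\chi(y_-)(Y_-^u)^\alpha\quad\text{on }O .
\]
We apply Lemma \ref{lem-cauchy} with $\rho=1/l$ at each point of $\bar D$. On $D'$, the difference $H-H_*$ is a sum of $n$ brackets, each of which contains one factor $\varphi_i^{(k)}-\varphi_i$. Outside $D'$ we use that $H\in\mathcal W_{Cnk}[\Theta]$ and that $[\Theta]$ is small. We obtain
\[
|H[u]-H_*[u]|\le R^{CR}e^{-k/C}\ \text{ on }D',\qquad|H[u]|\le R^{CRk}e^{-k^2/C}\ \text{ on }\bar D\setminus D' .
\]
Since $R\log R=o(k)$, both bounds are at most $e^{-k/C}$. Hence $|\langle H[u],\psi\rangle|\ge e^{-CR}-Ce^{R-k/C}\ge\frac12e^{-CR}$. Multiplying $H$ by $2e^{CR}$ completes the proof.
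\end{proof}

\section{Observability of the linearized equation in short time}\label{sec-4}

For $x\in G$ let $\sigma=\sigma(x,W)$ be the exit time of $u(\cdot\,;x)$ from $G$. By Lemma \ref{lem-cl}, it is a positive stopping time and the solution is classical up to $\sigma$. In the sequel $\tau>0$ is small, all estimates are uniform in $x\in G$, and
\[
N=\tau^{-1},\qquad\eta=\exp(-\tau^{-3/4}).
\]
On $\{\sigma>\tau\}$, let $J_{s,t}$, $0\le s\le t\le\tau$, be the evolution operators of $\dot\rho=L(t)\rho$ in $\bH$. They satisfy \eqref{lip}, so $\|J_{s,t}\|\le2$. Since $L(t)$ is symmetric in $\bH$, the function $\psi(t)=J_{t,\tau}^*\psi_\tau$ solves $\dot\psi=-L(t)\psi$.

\begin{thm}\label{thm-obs}
For small $\tau$ and every $x\in G$ there is an event $\mathcal N$ with $\P(\mathcal N)\le\tau$ such that the following holds on $\{\sigma>\tau\}\setminus\mathcal N$. For every $\psi_\tau\in\bH$ with $|\psi_\tau|_{-1}=1$,
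\[
|\psi(0)|_{-1}\ge\tau\quad\Longrightarrow\quad\sup_{t\le\tau}|\langle h_1,\psi(t)\rangle|>\eta .
\]
\end{thm}

We first quantify the linear independence of iterated It\^o integrals. Let $W^0(t)=t$. For a word $\bj=(j_1,\dots,j_n)$ in $\{0,\dots,m\}$, of length $|\bj|=n$, we set
\[
I_\bj(t)=\int_{0<s_1<\dots<s_n<t}dW^{j_1}(s_1)\cdots dW^{j_n}(s_n),\qquad I_\emptyset=1 .
\]

\begin{lem}\label{lem-ito}
Let $n\ge2$ and $Q(t)=\sum_{|\bj|\le n}c_\bj I_\bj(t)$ with real constants $c_\bj$. There is $t\in[0,1]$ such that $\P\big(|Q(t)|\ge n^{-Cn}\max_\bj|c_\bj|\big)\ge3/4$.
\end{lem}

\begin{proof}
Suppose that the non-zero letters of $\bj$ are $i_1,\dots,i_l$, and that they divide the zeros into blocks of lengths $a_0,\dots,a_l$. With $s_0=0$ and $s_{l+1}=t$,
\[
I_\bj(t)=\int_{0<s_1<\dots<s_l<t}\ \prod_{k=0}^l\frac{(s_{k+1}-s_k)^{a_k}}{a_k!}\,dW^{i_1}(s_1)\cdots dW^{i_l}(s_l).
\]
Different sequences $(i_1,\dots,i_l)$ give orthogonal random variables. Hence $\int_0^1\E[Q(t)^2]dt$ is a sum of integrals of squares of polynomials over the unit simplex of $\R^{l+1}$. These polynomials have degree at most $n$ and coefficients $c_\bj/\prod a_k!$. The simplex contains the cube $[0,\frac1{n+1}]^{l+1}$. We expand in products of Legendre polynomials on this cube. At most $2^{2n+1}$ products occur, and after normalization in $L^2$ their coefficients are at most $n^{Cn}$. Therefore $\|Q(t)\|_{L^2}\ge n^{-Cn}\max|c_\bj|$ for some $t$.

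The Carbery-Wright inequality \cite{CW} states that $\P(|Q|<\e\|Q\|_{L^2})\le Cn\e^{1/n}$ for a polynomial $Q$ of degree $n$ in any number of Gaussian variables. It passes to $L^2$ limits and so applies to $Q(t)$. We take $\e=(4Cn)^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-obs}]
The process $\psi$ is not adapted. We shall compare it with a finite family of adapted processes.

\noindent{\it Step 1: A bracket which is not too small.} Let $\sigma>\tau$, $|\psi_\tau|_{-1}=1$ and $|\psi(0)|_{-1}\ge\tau$. We use exponential weights as in \cite{FT}. Set $A=(-\Delta)^{1/2}$, $\kappa(t)=\frac{3r}4(1-t/\tau)$ and $z(t)=e^{\kappa(t)A}\psi(t)$. The Fourier coefficients of $f'(u(t))$ are at most $Ce^{-r|k|}$, so the operators $e^{\kappa A}f'(u)e^{-\kappa A}$ are uniformly bounded on $L^2$. A computation on Galerkin approximations gives
\[
-\frac12\frac d{dt}|z|_{-1}^2\le\frac r\tau(Az,z)_{-1}-|z|_1^2+C|z|^2\le C\tau^{-4/3}|z|_{-1}^2,
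\]
because $rs/\tau-s^4+Cs^2\le C\tau^{-4/3}$ for $s\ge0$. Also $|\psi(t)|_{-1}\ge\tau/2$, since $\psi(0)=J_{0,t}^*\psi(t)$. Thus, with $R=C\tau^{-1/3}$,
\begin{equation}\label{anal}
\|\psi(t)\|_{r/4}\le e^R,\qquad\|\psi(t)\|_0\ge e^{-R},\qquad0\le t\le\tau/2 .
\end{equation}

Put $\mathcal B_j=\ad_{h_j}$ for $j\ge1$, $\mathcal B_0=\ad_{h_0}+\frac12\sum_{j\ge1}\mathcal B_j^2$, and $H_\bj=\mathcal B_{j_1}\cdots\mathcal B_{j_n}h_1$. We apply Theorem \ref{thm-hor} and express $\ad_{h_0}$ by the $\mathcal B_j$. With $K=\lceil C\tau^{-11/15}\rceil$ we obtain
\begin{equation}\label{big}
\mathfrak m(u(t),\psi(t)):=\max_{|\bj|\le K}|\langle H_\bj[u(t)],\psi(t)\rangle|\ge2e^{-K},\qquad0\le t\le\tau/2 .
\end{equation}
By \eqref{word}, $\|H_\bj[u]\|_{r_0}\le N^{CK}$ for $u\in G$ and $|\bj|\le3K+1$. Note that, for every fixed $C$ and small $\tau$,
\begin{equation}\label{scales}
e^{-N/C}\ll\eta^2\ll\eta\ll N^{-CK}.
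\end{equation}

\noindent{\it Step 2: Adapted Galerkin solutions.} For a deterministic $\xi\in\Pi_N\bH$ with $|\xi|_{-1}\le2$, let $\psi^\xi$ solve
\[
\dot\psi^\xi=-\Pi_NL(t)\psi^\xi,\qquad\psi^\xi(0)=\xi,\qquad0\le t\le\tau^4\wedge\sigma .
\]
This process is adapted. The norm of $\Pi_NL(t)$ on $\Pi_N\bH$ is at most $CN^4$, so $|\psi^\xi|_{-1}\le C$. Let $Z_\bj=\langle H_\bj[u],\psi^\xi\rangle$. Before $\sigma$, all spatial derivatives of $u-BW$ are $C^1$ in time. It\^o's formula gives
\[
dZ_\bj=\sum_{i=0}^mZ_{(i,\bj)}\,dW^i+e_\bj\,dt,\qquad
e_\bj=\big\langle(-\Delta+f'(u))\Delta(1-\Pi_N)H_\bj[u],\psi^\xi\big\rangle .
\]
For $|\bj|\le3K+1$ we have $|Z_\bj|\le N^{CK}$, and $|e_\bj|\le e^{-N/C}$ by the analyticity of $H_\bj[u]$.

Let $\delta=N^{-C_5}$ with $C_5\ge d+7$ chosen below, $t_i=i\delta$ and $M=\lceil N^{d+1}\rceil$. Then $t_M\le\tau^4$. Consider the decreasing events
\[
A_i^\xi=\big\{\sigma>t_i,\ \ \mathfrak m(u(t),\psi^\xi(t))\ge e^{-K}\text{ and }|Z_\emptyset(t)|\le2\eta\text{ for all }t\le t_i\big\}.
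\]
We condition on the past at time $t_i$, $i<M$, and assume that $A_i^\xi$ holds. Iterating It\^o's formula, we get for $t\le\delta$, on $\{\sigma>t_i+t\}$,
\[
Z_\emptyset(t_i+t)=Q(t)+\mathcal R(t),\qquad Q(t)=\sum_{|\bj|\le3K}Z_\bj(t_i)I_\bj(t),
\]
where the $I_\bj$ are built from $W(t_i+\cdot)-W(t_i)$. The remainder is a sum of at most $C^K$ iterated integrals. Their integrands are $e_\bj1_{\{s<\sigma\}}$, or $Z_\bj1_{\{s<\sigma\}}$ with $|\bj|=3K+1$. Each integration gains a factor $\delta^{1/2}$ in $L^2$, so
\[
\|\mathcal R(t)\|_{L^2}\le N^{C_4K}\delta^{3K/2}+e^{-N/C}.
\]
Rescaling $[0,\delta]$ to $[0,1]$ multiplies the coefficient of $I_\bj$ by at least $\delta^{|\bj|}$. By Lemma \ref{lem-ito} there is $t\le\delta$ such that $|Q(t)|\ge q:=N^{-C_4K}\delta^K$ with conditional probability at least $3/4$. Here $C_4$ can be chosen independently of $C_5$. We take $C_5\ge4C_4+2$. By \eqref{scales}, $\|\mathcal R(t)\|_{L^2}\le q/4$ and $q>4\eta$. Hence $|Q(t)+\mathcal R(t)|>2\eta$ with conditional probability at least $1/2$, and then $A^\xi_{i+1}$ fails. Consequently $\P(A_M^\xi)\le2^{-M}$.

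\noindent{\it Step 3: A union bound.} Since $\dim\Pi_N\bH\le CN^d$, the ball of radius $2$ in $\Pi_N\bH$ has an $\eta^2$-net with at most $\exp(CN^{d+3/4})$ points. Let $\mathcal N$ be the union of the $A_M^\xi$ over this net. Then $\P(\mathcal N)\le\tau$.

Let $\psi$ be as in Step 1, and choose $\xi$ in the net within $\eta^2$ of $\Pi_N\psi(0)$. The difference $\Pi_N\psi-\psi^\xi$ solves the Galerkin equation with the source $-\Pi_NL(1-\Pi_N)\psi$. By \eqref{anal}, this source and $(1-\Pi_N)\psi$ are at most $e^{-N/C}$ in $\bH$. Thus $|\psi(t)-\psi^\xi(t)|_{-1}\le C\eta^2$ for $t\le\tau^4$. If $\sup_t|\langle h_1,\psi(t)\rangle|\le\eta$, then \eqref{big} and \eqref{scales} show that $A_M^\xi$ holds. This proves the theorem.
\end{proof}

\section{Coupling in finite time and proofs of the main results}\label{sec-5}

Our change of the noise is not adapted, so Girsanov's theorem is replaced by the following standard fact.

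\begin{lem}\label{lem-gauss}
Let $Z$ be a standard Gaussian vector in $\R^n$. Let $h:\R^n\to\R^n$ be $\kappa$-Lipschitz with $|h|\le\kappa$, where $n\kappa\le1/2$. Then the laws of $Z$ and $Z+h(Z)$ are at most $Cn\kappa$ apart in total variation.
\end{lem}

\begin{proof}
The map $I+h$ is a bi-Lipschitz bijection. Hence $\E[\phi(Z)]=\E[\phi(Z+h(Z))V]$ with $V=\det(I+Dh(Z))\exp(-Z\cdot h(Z)-|h(Z)|^2/2)$. The determinant is $1+O(n\kappa)$ and $\E[e^{\kappa|Z|+\kappa^2}]\le1+Cn\kappa$, so $\E|V-1|\le Cn\kappa$.
\end{proof}

We keep the setting of Section \ref{sec-4}. For $x\in G$ let $Q_t\phi(x)=\E[\phi(u(t;x))1_{\{\sigma>t\}}]$ be the killed semigroup. For a continuous $\phi:\bK\to[0,1]$ we define the lower semicontinuous function
\[
\osc_\e\phi(x)=\sup\{|\phi(y)-\phi(x)|:\ y\in\bK,\ |y-x|_{-1}<\e\}.
\]

\begin{lem}\label{lem-step}
Let $\tau$ be small and $\e=\exp(-\tau^{-4/5})$. For every continuous $\phi:\bK\to[0,1]$,
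\[
1-\osc_\e(P_{2\tau}\phi)\ge Q_{2\tau}\big(1-\osc_{\e/e}\phi\big)-2\tau\quad\text{on }G .
\]
\end{lem}

\begin{proof}
We shall use repeatedly that $\eta^{-C}\e\le\tau$ for every fixed $C$ and small $\tau$. Call a pair $(x,y)\in G\times\bK$ \emph{prepared} if there is $\xi\in\bH\cap X_0$ with
\[
|\xi|_{-1}\le4\e,\qquad\|\xi\|_0\le\eta^{-1}\e,\qquad|y-x-\xi|_{-1}\le\tau\e .
\]

\noindent{\it Step 1: Preparation.} Let $x\in G$, $y\in\bK$ and $|y-x|_{-1}<\e$. We claim that $(u(\tau;x),u(\tau;y))$ is prepared on $\{\sigma>\tau\}$. No regularity of $u(\cdot\,;y)$ is needed. Let $\rho=u(\cdot\,;y)-u(\cdot\,;x)$. By \eqref{lip} there is $s<\tau$ with $|\rho(s)|_1\le2\tau^{-1/2}\e$. Then
\[
|(1-\Pi_N)\rho(s)|_{-1}\le2\tau^{3/2}\e,\qquad|\Pi_N\rho(s)|_{-1}\le2\e,\qquad\|\Pi_N\rho(s)\|_0\le CN^{1+d/2}\e .
\]
Let $\tilde u$ be the solution on $[s,\tau]$ which starts from $u(s;x)+\Pi_N\rho(s)$, with the same noise. By Lemma \ref{lem-cl} (ii) and \eqref{lip}, $\xi=\tilde u(\tau)-u(\tau;x)$ has the required properties.

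\noindent{\it Step 2: The linear control.} Now let $(x,y)$ be any prepared pair, with corresponding $\xi$. Let $n=\lceil\eta^{-2}\rceil$. Let $\mathcal H\subset\mathcal C_\tau$ be the $n$-dimensional space of paths $h$ whose only non-zero component $h^1$ is affine on each interval $[i\tau/n,(i+1)\tau/n]$, with the norm $\|\dot h\|_{L^2}$. On $\{\sigma>\tau\}$ we set
\[
J=J_{0,\tau},\qquad Sh=\int_0^\tau J_{t,\tau}\,g\,\dot h^1(t)\,dt,\quad h\in\mathcal H .
\]
The slopes of $S^*\psi_\tau$ are the averages of $-\langle h_1,\psi(t)\rangle$ over the $n$ intervals. If $|\psi_\tau|_{-1}=1$, this function of $t$ has the derivative $\langle(-\Delta+f'(u))g,\psi\rangle$, which is bounded by $C$. If its modulus exceeds $\eta$ somewhere, then $\|S^*\psi_\tau\|\ge\frac\eta2\sqrt{\tau/n}\ge\eta^3$. So Theorem \ref{thm-obs} gives, outside $\mathcal N$,
\[
|J^*\psi|_{-1}\le\tau|\psi|_{-1}+\eta^{-3}\|S^*\psi\|,\qquad\psi\in\bH .
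\]
With $a=\tau^2\eta^6$ this yields $JJ^*\le2\eta^{-6}(a+SS^*)$, that is, $\|(a+SS^*)^{-1/2}J\|\le\sqrt2\eta^{-3}$. On the whole set $\{\sigma>\tau\}$ we define
\[
h=-S^*(a+SS^*)^{-1}J\xi .
\]
Outside $\mathcal N$ we have
\begin{equation}\label{contr}
|J\xi+Sh|_{-1}=|a(a+SS^*)^{-1}J\xi|_{-1}\le\sqrt2\,\tau|\xi|_{-1}.
\end{equation}

\noindent{\it Step 3: The change of the noise.} Consider $h$ as a function of the path $w$ on the set $\{\sigma(x,w)>\tau\}\subset\mathcal C_\tau$. By Lemma \ref{lem-cl} (ii), $f'(u)$ is a $C$-Lipschitz function of $w$ for the supremum norms. By the energy estimate in $\bH$, so are $J$ and $S$ for the operator norms. Hence $h$ and its Lipschitz constant are bounded by $Ca^{-2}\e\le\eta^{-13}\e$. We extend each coordinate of $h$ in an orthonormal basis of $\mathcal H$ to $\mathcal C_\tau$, preserving these bounds. The extension is bounded by $\kappa=\eta^{-15}\e$ and is $\kappa$-Lipschitz.

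The path $W$ is the sum of a standard Gaussian vector in $\mathcal H$ and an independent remainder. We condition on the remainder and apply Lemma \ref{lem-gauss}. The laws of $W$ and $W+h(W)$ are thus at most $Cn\kappa\le\tau$ apart in total variation. On $\{\sigma>\tau\}\setminus\mathcal N$, it follows from \eqref{lip}, Lemma \ref{lem-cl} (ii) and \eqref{contr} that
\[
|u(\tau;y,W+h(W))-u(\tau;x,W)|_{-1}\le2\tau\e+4\sqrt2\,\tau\e+C\kappa^2<\e/e .
\]
Consequently, for every prepared pair,
\[
|P_\tau\phi(y)-P_\tau\phi(x)|\le1+2\tau-Q_\tau\big(1-\osc_{\e/e}\phi\big)(x).
\]
We apply this bound to the pair of Step 1 on $\{\sigma>\tau\}$, use the bound $1$ on the complement, and take expectations. The lemma follows from the Markov property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sf}]
It is clear that (ii) implies (iii).

\noindent{\it Step 1: {\rm (i)} implies {\rm (ii)}.} First let $x=x_*$ be as in Section \ref{sec-3}. Put $\tau_j=j^{-5/4}$, so that $\exp(-\tau_j^{-4/5})=e^{-j}$, and $T_n=2\sum_{j\ge n}\tau_j$. Let $n$ be large, with $T_n\le t$, and let $s_j=T_n-T_j$. For a Lipschitz function $\phi:\bK\to[0,1]$, iteration of Lemma \ref{lem-step} gives
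\[
1-\osc_{e^{-n}}(P_t\phi)(x_*)\ge Q_{s_j}\big(1-\osc_{e^{-j}}(P_{t-s_j}\phi)\big)(x_*)-s_j,\qquad j\ge n .
\]
By \eqref{lip}, the oscillation on the right tends to zero uniformly as $j\to\infty$. Taking then the supremum over $\phi$, we obtain
\[
\|P_t(y,\cdot)-P_t(x_*,\cdot)\|_{TV}\le\P(\sigma\le T_n)+T_n\qquad\text{if }|y-x_*|_{-1}<e^{-n}.
\]
The right hand side tends to zero as $n\to\infty$.

Now let $x$ be any separated state. For $0<s<t$, the Markov property gives
\[
\|P_t(y,\cdot)-P_t(x,\cdot)\|_{TV}\le\E\,\|P_{t-s}(u(s;y),\cdot)-P_{t-s}(u(s;x),\cdot)\|_{TV}.
\]
By the first part, the integrand tends to zero as $y\to x$ on the event $\{\|u(s;x)\|_{s^{1/4}}<1\}$. By Lemma \ref{lem-cl} (i), the probability of this event tends to one as $s\to0$.

\noindent{\it Step 2: {\rm (iii)} implies {\rm (i)}.} Let $(\iota,\varsigma)$ be a symmetry and $\Sigma=\{x\in\bK:x\circ\iota=\varsigma x\}$. This closed set contains the constant $c$. Some non-constant Neumann eigenfunction $\xi$ satisfies $\xi\circ\iota\ne\varsigma\xi$. For $\varsigma=1$ this holds because the eigenfunctions separate the orbits of $\Gamma$. For $\varsigma=-1$ it holds because $\cos(\pi\theta_1/L_1)$ and $\cos(2\pi\theta_1/L_1)$ cannot both change sign. By Lemma \ref{lem-cl} there are $t>0$ and an event of probability at least $3/4$ on which $u=u(\cdot\,;c+s\xi)$ is classical on $[0,t]$ for all $s$ in a fixed neighborhood of $0$.

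Since $f$ is odd, $\rho=u-\varsigma u\circ\iota$ solves $\dot\rho+\Delta^2\rho=\Delta(f(u)-f(\varsigma u\circ\iota))$ on this event. We work in the Hilbert space of almost periodic functions on $\R^d$ with the mean square norm, in which $\Delta$ is self-adjoint. The function $z=(1-\Delta)^{-1}\rho$ satisfies $\|\dot z+\Delta^2z\|\le C\|(1-\Delta)z\|$. Forward and backward uniqueness hold for this inequality \cite{Gh}, so $\rho(t)=0$ if and only if $s=0$. Hence $P_t(c,\Sigma)\ge3/4$ and $P_t(c+s\xi,\Sigma)\le1/4$ for small $s\ne0$, and (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-erg}]
We show that one separated state can be approached from all of $\bK$.

\noindent{\it Step 1: Strong forcing.} Let $q=(-\Delta)^{-1}g_1$. Its level sets are null sets, so there is $a\in\R$ such that $x_\sharp=\sgn(q-a)$ belongs to $\bK$. The function
\[
V(x)=\langle q,x_\sharp-x\rangle=\int_D|q-a|\,|x_\sharp-x|\,d\theta
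\]
is continuous on $\bK$ and vanishes only at $x_\sharp$. Let $w(t)=(Mt,0,\dots,0)$ and $y\in\bK\cap H^1$. By Theorem \ref{thm-wp}, $u=u(\cdot\,;x,w)$ satisfies
\[
\frac12\frac d{dt}|u-y|_{-1}^2+\mathcal E(u)\le\mathcal E(y)+\frac{\lambda^2}4|u-y|_{-1}^2+M\big(V(y)-V(u)\big).
\]
Since $\bK$ is bounded and $\mathcal E$ is bounded below, $\int_0^1V(u)dt\le V(y)+C_y/M$ uniformly in $x$. We take $y$ close to $x_\sharp$ and then $M$ large. By the compactness of $\bK$, any given neighborhood of $x_\sharp$ is then reached from each $x\in\bK$ at some time $s_x\le1$.

\noindent{\it Step 2: Relaxation.} The gradient flow $u(\cdot\,;x_\sharp,0)$ satisfies $\int_1^\infty|\dot u|_{-1}^2dt<\infty$. Since $\bK$ is compact and $\partial\mathcal E$ has a closed graph, the flow has a limit point $x_*$ with $0\in\partial\mathcal E(x_*)$. Then $x_*$ is the unique minimizer on $\bK$ of the convex functional $\mathcal E(y)+\frac\lambda2|y-x_*|^2$.

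For $\kappa\in\R$ let $y_\kappa$ solve the Neumann problem $-\Delta y+\beta(y)=\lambda x_*+\kappa$. The maximum principle gives $\kappa-\lambda\le\beta(y_\kappa)\le\kappa+\lambda$, so $y_\kappa$ is continuous and $\|y_\kappa\|_0<1$. Its mean is continuous in $\kappa$ and tends to $\pm1$ as $\kappa\to\pm\infty$. When the mean equals $c$, $y_\kappa$ minimizes the same functional, so $y_\kappa=x_*$. Hence $x_*$ is separated.

\noindent{\it Step 3: The Doeblin condition.} By Theorem \ref{thm-sf} there is an open ball $U\subset\bK$ around $x_*$ on which $\|P_1(y,\cdot)-P_1(x_*,\cdot)\|_{TV}\le1/4$. We choose $t_1$ such that $u(t_1;x_\sharp,0)$ is close to $x_*$, then a small neighborhood of $x_\sharp$, and then $M$ as in Step 1. Let $T=t_1+1$. Since $x_*$ is stationary, \eqref{lip} shows that these choices can be made so that the path $(M(t\wedge s_x),0,\dots,0)$ steers each $x\in\bK$ into $U$ at time $T$.

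The solution is continuous in the path and the Wiener measure has full support, so $P_T(x,U)>0$. This function of $x$ is lower semicontinuous on the compact set $\bK$, and hence is at least some $p>0$. By running two independent solutions up to time $T$, we get
\[
\sup_{x,y\in\bK}\|P_{T+1}(x,\cdot)-P_{T+1}(y,\cdot)\|_{TV}\le1-p^2/2 .
\]
Thus $P_{T+1}$ acts as a strict contraction on probability measures for the total variation distance. Its unique fixed point $\mu$ is invariant for the whole semigroup, and the exponential estimate follows.
\end{proof}

\end{document}
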